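\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\F{\mathcal{F}}
\def\ddbar{\sqrt{-1}\,\partial\bar{\partial}}
\numberwithin{equation}{section}

\begin{document}
\title[Holonomy and closed $(1,1)$-forms]{Holonomy and closed $(1,1)$-forms with constant eigenvalues on Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a closed semipositive $(1,1)$-form of constant rank on a compact K\"ahler manifold. We show that its kernel is holomorphic if the anticanonical bundle is nef, and parallel if the metric is Ricci-flat. Hence on a compact Ricci-flat K\"ahler manifold every closed $(1,1)$-form with constant eigenvalues is parallel. For holonomy $\mathsf{SU}(m)$ it follows that a segment of Ricci-flat K\"ahler forms lies on a ray, and that a harmonic $(1,1)$-form with a nonzero harmonic $k$-th power, $2\le k<m$, is a multiple of the K\"ahler form.
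\end{abstract}

\maketitle

\section{Introduction}

Let $(M^m,g)$ be a compact connected Ricci-flat K\"ahler manifold of complex dimension $m$, with K\"ahler form $\omega$. By Yau's theorem \cite{Yau} each K\"ahler class contains exactly one Ricci-flat form. These forms make up a copy of the K\"ahler cone inside the space of closed $(1,1)$-forms. For a torus this copy is open in a linear subspace. In general it is cut out by a Monge--Amp\`ere equation, and one would like to know {\it which linear pieces it contains}.

This problem goes back to Huybrechts \cite{Huy}. He related it to the harmonicity of powers of harmonic $(1,1)$-forms and to the existence of rational curves, and showed that on a K3 surface the whole set is not linear. The condition that {\it all} products of harmonic forms are harmonic was studied by Kotschick \cite{Kot}, and for K\"ahler metrics by Nagy \cite{Nagy}. Here we deal with one form at a time. The forms $\omega+t\alpha$ are Ricci-flat for all small $t$ exactly when the closed real $(1,1)$-form $\alpha$ has constant eigenvalues with respect to $\omega$. Parallel forms have this property, and the problem is whether there are any others.

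When there are only two distinct eigenvalues the answer is known. Reversing the complex structure on one eigenbundle then gives an almost K\"ahler structure, as observed by Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM}. Sekigawa's theorem on compact almost K\"ahler Einstein manifolds \cite{Sek} therefore gives the following.

\begin{theorem}[Sekigawa, Apostolov--Dr\u{a}ghici--Moroianu]\label{thm:two}
On a compact Ricci-flat K\"ahler manifold, a closed real $(1,1)$-form with exactly two distinct eigenvalues, both constant, is parallel.
\end{theorem}

With three or more eigenvalues the K\"ahler forms of the eigenbundles are not known in advance to be closed, and this argument does not apply. The difficulty is real. Theorem \ref{thm:two} remains true for K\"ahler--Einstein metrics of positive scalar curvature, while the flag manifold $\mathsf{SU}(3)/T^2$ carries invariant closed $(1,1)$-forms which are not parallel.

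We study instead the semipositive form $\alpha-\lambda\omega$, where $\lambda$ is the smallest eigenvalue. Call a smooth $(1,1)$-form $\beta$ of constant rank {\it basic} if $\iota_Vd\beta=0$ for all $V\in\ker\beta$. Closed forms of constant rank are basic. The kernel of a basic form is tangent to a smooth foliation with complex leaves. For closed $\beta$ this is the Monge--Amp\`ere foliation of Bedford and Kalka \cite{BK}, which in general is not holomorphic. Our first theorem gives a condition on the ambient manifold under which it is.

\begin{theorem}\label{thm:nef}
Let $M$ be a compact K\"ahler manifold with $-K_M$ nef, and let $\beta$ be a basic semipositive $(1,1)$-form of constant rank. Then the kernel of $\beta$ is a holomorphic subbundle of $T^{1,0}M$.
\end{theorem}

Recall that $-K_M$ is nef if for every $\epsilon>0$ there is a smooth volume form whose Ricci form is at least $-\epsilon\omega$. Some such assumption is needed. On a non-isotrivial smooth family of polarized abelian varieties over a compact curve, the Betti form \cite{Mok} is closed, semipositive and of constant rank, and its kernel is not holomorphic.

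Our second theorem solves the problem stated above.

\begin{theorem}\label{thm:main}
Let $(M^m,g)$ be a compact Ricci-flat K\"ahler manifold.

(i) The kernel of any closed semipositive $(1,1)$-form of constant rank is parallel.

(ii) Any closed real $(1,1)$-form with constant eigenvalues is parallel.
\end{theorem}

Neither projectivity of $M$ nor rationality of the cohomology class is assumed. For pullbacks of K\"ahler forms by holomorphic submersions, part (i) is close to the theorem of Tosatti and Zhang \cite{TZ} on Calabi--Yau fibrations without singular fibers. In our setting there is no fibration to begin with. The foliation is only smooth, and its leaves are not assumed to be closed.

For generic holonomy we obtain the following.

\begin{corollary}\label{cor:SU}
Let $(M^m,g)$, $m\ge2$, be a compact K\"ahler manifold with restricted holonomy $\mathsf{SU}(m)$.

(i) A closed semipositive $(1,1)$-form of constant rank is either zero or K\"ahler.

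(ii) A two-dimensional space of closed real $(1,1)$-forms which contains $\omega$ contains at most $m$ rays of Ricci-flat K\"ahler forms.

(iii) Let $\alpha$ be a harmonic real $(1,1)$-form. If $\alpha^k$ is harmonic and not identically zero for some $k$ with $2\le k<m$, then $\alpha$ is a constant multiple of $\omega$.
\end{corollary}

The failure of a Monge--Amp\`ere foliation to be holomorphic is measured by a holomorphic map from each leaf to the Siegel space. The underlying curvature identity is due to Bedford and Burns \cite{BB}, and Burns \cite{Burns} combined it with the Ahlfors lemma on parabolic leaves. Our leaves have arbitrary dimension, and their induced metrics have no useful curvature bound. We therefore change the metric on each leaf, using the equation by which Demailly, Peternell and Schneider \cite{DPS} obtained almost nonnegative Ricci curvature on compact manifolds. We then average the Schwarz lemma against the transverse volume. This proves Theorem \ref{thm:nef}.

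For Theorem \ref{thm:main} we show that on a simply-connected manifold the leaves are compact. Integrating the holomorphic volume form over cycles in the leaves then produces a decomposable holomorphic form. The last step is the Bochner and holonomy argument, as in \cite{Beau} and \cite[Section 5]{Ni}.

\section{Preliminaries}

In this section $(M^m,\omega)$ is a compact K\"ahler manifold and $\beta$ is a basic semipositive $(1,1)$-form of constant rank $q$. The cases $q=0$ and $q=m$ are trivial, so we assume $0<q<m$ and put $p=m-q$. Let $E\subset T^{1,0}M$ be the kernel of $\beta$, and let $E_{\mathbb R}\subset TM$ be the underlying real bundle. For sections $V,W$ of $E_{\mathbb R}$ we have $\mathcal L_V\beta=0$, hence $\iota_{[V,W]}\beta=0$. Thus $E_{\mathbb R}$ is tangent to a smooth foliation $\F$. Its leaves are complex submanifolds of dimension $p$, and they are complete for the induced metric.

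The bundle $Q=TM/E_{\mathbb R}$ carries the Bott connection $\nabla_VX=[V,X]\bmod E_{\mathbb R}$, which is flat along the leaves. The form $\beta$ is a parallel symplectic form on $Q$. The complex structure $J$ of $M$ descends to $Q$ and is compatible with $\beta$, but it need not be parallel. We write $N=T^{1,0}M/E$ and give it the Hermitian metric $\beta$. Its restriction to a leaf $L$ is the holomorphic normal bundle of $L$.

Let $\mathfrak S$ be the Siegel space of complex symmetric $q\times q$ matrices $Z$ with $\operatorname{Im}Z>0$. Its K\"ahler form $\omega_{\mathfrak S}=-\ddbar\log\det\operatorname{Im}Z$ has holomorphic sectional curvature bounded above by a negative constant. The following is essentially contained in \cite{BB,Burns}.

\begin{proposition}\label{prop:twist}
Let $-\tau$ be the curvature form of $(\det N,\beta)$ along the leaves. For each leaf $L$ there is a holomorphic map $\varphi:\widetilde L\to\mathfrak S$ from its universal cover such that $\tau=\varphi^*\omega_{\mathfrak S}$. If $\tau\equiv0$, then $J$ is parallel on $Q$ and $E$ is a holomorphic subbundle of $T^{1,0}M$.
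\end{proposition}

\begin{proof}
Trivialize $(Q,\beta)$ over $\widetilde L$ by the Bott connection. The bracket of two $(0,1)$ vector fields is of type $(0,1)$. Hence $Q^{0,1}$ is a holomorphic subbundle of the flat bundle $Q_{\mathbb C}$. The quotient is $N$ with the operator $\bar\partial_{\overline V}X=[\overline V,X]^{1,0}\bmod E$, which is its usual holomorphic structure.

The subbundle $Q^{0,1}$ is Lagrangian and definite. So in a suitable flat frame it is spanned by the columns of $\binom{Z}{I}$, where $Z=\varphi$ is a holomorphic map to $\mathfrak S$. The Gram matrix of these columns is a constant multiple of $\operatorname{Im}Z$. The form $\beta$ identifies $N$ with the dual of $Q^{0,1}$, holomorphically and isometrically. Therefore the curvature form of $\det N$ is $\ddbar\log\det\operatorname{Im}Z=-\varphi^*\omega_{\mathfrak S}$.

If $\tau\equiv0$, then every $\varphi$ is constant, so $Q^{0,1}$ is parallel. For a section $V$ of $E$ and any $(0,1)$ field $\overline X$ this says that $\bar\partial_{\overline X}V=[\overline X,V]^{1,0}$ lies in $E$.
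\end{proof}

Note that $\tau$ is a semipositive leafwise $(1,1)$-form which depends smoothly on the point of $M$.

We shall use three analytic results. A complete K\"ahler manifold has {\it bounded geometry} if each point is the center of a holomorphic chart of a fixed size in which the metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives of each order. The leaves of $\F$ have this property. Indeed, by the compactness of $M$, near each of its points a leaf is the graph of a holomorphic map with uniformly bounded differential over a ball of fixed radius, and the Cauchy estimates apply. For the same reason a smooth function on $M$ has bounded derivatives of each order in these charts.

\begin{proposition}\label{prop:analysis}
(i) Let $(L^p,\omega)$ be a complete K\"ahler manifold of bounded geometry, let $F$ be a function which is bounded together with its derivatives of each order, and let $\epsilon>0$. Then there is a bounded smooth function $u$, with bounded first and second derivatives, such that $\omega_u=\omega+\ddbar u$ is uniformly equivalent to $\omega$ and
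$$\omega_u^p=e^{\epsilon u+F}\omega^p.$$

(ii) There is a constant $c=c(q)>0$ with the following property. If $\omega'$ is a complete K\"ahler metric with $\Ric(\omega')\ge-\epsilon\omega'$, then every holomorphic map $\varphi$ to $\mathfrak S$ satisfies $\varphi^*\omega_{\mathfrak S}\le c\epsilon\,\omega'$.

(iii) Let $P_t$ be the leafwise heat semigroup of a foliation of a compact Riemannian manifold. Then $P_t$ acts on the continuous functions. It preserves the integral with respect to any measure which is the product of the leafwise volume and a holonomy invariant transverse measure.
\end{proposition}

\begin{proof}
Part (i) is due to Cheng and Yau \cite[Section 4]{CY}. Part (ii) is Royden's version \cite{Roy} of Yau's Schwarz lemma. Part (iii) is due to Garnett \cite{Gar}; see also \cite{Can}.
\end{proof}

\section{Proof of Theorem \ref{thm:nef}}

Let $\Delta=\tr_\omega\ddbar$ be the Laplacian of the leaves, let $P_t=e^{t\Delta}$, and put $d\nu=\omega^p\wedge\beta^q$. Since $\beta^q$ is a holonomy invariant transverse volume form, Proposition \ref{prop:analysis}(iii) applies to $\nu$. We are going to solve an equation on each leaf separately. The next lemma lets us integrate the outcome without knowing how the solutions depend on the leaf.

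\begin{lemma}\label{lem:average}
Let $h$ be a continuous function on $M$. Suppose that on each leaf $L$ there is a smooth function $v_L$, bounded together with its first and second derivatives, such that $h\le\Delta v_L$. Then $\int_Mh\,d\nu\le0$.
\end{lemma}

\begin{proof}
For a positive integer $T$ put $h_T=\frac1T\int_0^TP_th\,dt$. Then $|h_T|\le\sup_M|h|$ and $\int_Mh_T\,d\nu=\int_Mh\,d\nu$. Since $L$ is complete with bounded geometry, on $L$ we have
$$h_T\le\frac1T\int_0^TP_t\Delta v_L\,dt=\frac{P_Tv_L-v_L}{T}\le\frac{2}{T}\sup_L|v_L|.$$
So $\limsup_{T\to\infty}h_T\le0$ at every point of $M$. The claim follows from Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:metric}
Assume that $-K_M$ is nef. For every $\epsilon>0$ and every leaf $L$ there is a smooth function $u$ on $L$, bounded together with its first and second derivatives, such that $\omega_u=\omega+\ddbar u$ is a complete K\"ahler metric with $\Ric(\omega_u)\ge-\epsilon\omega_u$.
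\end{lemma}

\begin{proof}
Choose a volume form $\Omega$ on $M$ with $\Ric(\Omega)\ge-\epsilon\omega$, and define $F\in C^\infty(M)$ by $\Omega=e^F\omega^p\wedge\beta^q$. The isomorphism $K_M^{-1}|_L=K_L^{-1}\otimes\det N$ and Proposition \ref{prop:twist} give, on $L$,
\begin{equation}\label{eq:adj}
\Ric(e^F\omega^p)=\Ric(\Omega)|_L+\tau\ge-\epsilon\omega.
\end{equation}
Let $u$ be the solution of $\omega_u^p=e^{\epsilon u+F}\omega^p$ given by Proposition \ref{prop:analysis}(i). The metric $\omega_u$ is complete, being uniformly equivalent to $\omega$. By (\ref{eq:adj}),
$$\Ric(\omega_u)=\Ric(e^F\omega^p)-\epsilon\ddbar u\ge-\epsilon\omega_u.$$
\end{proof}

We can now prove the theorem. Fix $\epsilon>0$ and a leaf $L$. Lift the metric $\omega_u$ of Lemma \ref{lem:metric} to $\widetilde L$, and apply Proposition \ref{prop:analysis}(ii) to the map $\varphi$ of Proposition \ref{prop:twist}. This gives $\tau\le c\epsilon\,\omega_u$ on $L$. Taking the trace with respect to $\omega$, we get
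$$\tr_\omega\tau-c\epsilon p\le\Delta(c\epsilon u).$$
The left hand side is a smooth function on $M$. By Lemma \ref{lem:average},
$$\int_M\tr_\omega\tau\,d\nu\le c\epsilon p\int_Md\nu.$$
None of $\tau$, $\nu$ and $c$ depends on $\epsilon$. Since $\tau\ge0$, letting $\epsilon\to0$ gives $\tau\equiv0$. Theorem \ref{thm:nef} now follows from Proposition \ref{prop:twist}.

The proof also shows that $J$ is parallel on $Q$. Hence $\beta(\cdot,J\cdot)$ is a holonomy invariant metric on $Q$, that is, $\F$ is a Riemannian foliation.

\section{Riemannian foliations with complex leaves}

A differential form $\gamma$ is basic for a foliation if $\iota_V\gamma=\iota_Vd\gamma=0$ for all $V$ tangent to the leaves. We write $H^*_b$ for the cohomology of the basic forms. Two facts from the theory of Riemannian foliations are needed.

\begin{proposition}\label{prop:riem}
Let $\F$ be a transversely oriented Riemannian foliation of real codimension $r$ on a compact connected manifold $M$.

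(i) If $H_b^r\ne0$, then $H_b^r\cong\mathbb R$ and the pairing $H_b^j\times H_b^{r-j}\to H_b^r$ is nondegenerate.

(ii) Assume that $M$ is simply-connected. Then there are a compact simply-connected orbifold $O$ with an action of a torus $T$, a dense subgroup $H\cong\mathbb R^\ell$ of $T$ which acts locally freely, and a smooth map $\Upsilon:M\to O$ with the following property. The foliation $\F$ is the pullback of the foliation of $O$ by $H$-orbits, and $\Upsilon$ induces an equivalence of the holonomy pseudogroups. In particular $\Upsilon^*$ is an isomorphism on basic forms.
\end{proposition}

\begin{proof}
Part (i) is proved by El Kacimi-Alaoui and Hector \cite{EH}. Part (ii) is the theorem of Haefliger and Salem \cite{HS}; see also \cite{CT}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\F$ be a Riemannian foliation with complex leaves on a compact simply-connected K\"ahler manifold. Then all leaves are compact and have finite holonomy.
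\end{lemma}

\begin{proof}
Let $p$ and $q$ be the complex dimension and codimension of the leaves. The functional $\gamma\mapsto\int_M\gamma\wedge\omega^p$ vanishes on exact $2q$-forms and is positive on the transverse volume form. Hence $H_b^{2q}\ne0$, and by Proposition \ref{prop:riem}(i) this functional is an isomorphism $H_b^{2q}\to\mathbb R$. A basic form which is exact on $M$ therefore pairs to zero with every basic class. It follows that
\begin{equation}\label{eq:inj}
H_b^2\longrightarrow H^2(M,\mathbb R)\quad\text{is injective.}
\end{equation}

Take $O$, $T$, $H$ and $\Upsilon$ as in Proposition \ref{prop:riem}(ii), and suppose that $\ell>0$. Let $\xi_1,\dots,\xi_\ell$ be the vector fields on $O$ given by a basis of the Lie algebra of $H$. They are $T$-invariant and pointwise linearly independent. Using a $T$-invariant metric we find a $T$-invariant one-form $\eta$ with $\eta(\xi_j)=\delta_{1j}$. By Cartan's formula $d\eta$ is basic.

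The form $\Upsilon^*d\eta$ is exact on $M$. By (\ref{eq:inj}) we have $d\eta=d\eta'$ for a basic one-form $\eta'$ on $O$. Since $O$ is simply-connected, $\eta-\eta'=df$ for a smooth function $f$. Then $\xi_1f\equiv1$, which is impossible at a maximum of $f$.

Thus $\ell=0$, and the holonomy pseudogroup of $\F$ is equivalent to that of an orbifold. Its orbits are closed and its isotropy groups are finite. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:form}
Let $M$ be a compact simply-connected K\"ahler manifold with trivial canonical bundle. Let $\F$ be a holomorphic Riemannian foliation of codimension $q$, with normal bundle $N$. Then the line bundle $\det N^*\subset\wedge^q(T^{1,0}M)^*$ has a nonzero holomorphic section.
\end{proposition}

\begin{proof}
Let $G$ be the holonomy groupoid of $\F$, with source and target maps $s,t:G\to M$. It is a complex manifold, and $\widehat L_x=s^{-1}(x)$ is the holonomy cover of the leaf through $x$.

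By Lemma \ref{lem:compact} and the Reeb stability theorem \cite{MM}, this leaf has a saturated neighborhood with a finite cover $\widehat U$ which admits a proper holomorphic submersion onto a local transversal $D$. The fibers of $\widehat U\to D$ are the holonomy covers of the leaves. Near $x$, the map $s$ is the pullback of $\widehat U\to D$ by the local projection of $M$ onto $D$. So $s$ is a proper holomorphic submersion.

Let $p=m-q$ and let $\Theta$ be a holomorphic volume form on $M$. The linear holonomy is a holomorphic isomorphism $s^*N\cong t^*N$. Hence a vector $v\in\det N_x$ extends to a holomorphic section of $t^*\det N$ over $\widehat L_x$. Contracting this section with $\Theta$ gives a holomorphic $p$-form $\Theta_v$ on $\widehat L_x$. It depends linearly on $v$ and holomorphically on $(x,v)$. If $v\ne0$, then $\Theta_v$ has no zeros. Its cohomology class is then nonzero, because $\int_{\widehat L_x}\Theta_v\wedge\overline{\Theta_v}\ne0$.

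Fix $x_0\in M$ and $0\ne v_0\in\det N_{x_0}$. Choose a class in $H_p(\widehat L_{x_0},\mathbb Z)$ over which $\Theta_{v_0}$ has a nonzero period. The groups $H_p(\widehat L_x,\mathbb Z)$ form a local system on $M$, which is trivial since $M$ is simply-connected. So our class extends to a flat section $x\mapsto\gamma_x$. Define
$$\sigma_x(v)=\int_{\gamma_x}\Theta_v,\qquad v\in\det N_x.$$
In a smooth proper holomorphic family, the periods of a holomorphic relative form of top degree are holomorphic functions on the base. Thus $\sigma$ is a holomorphic section of $\det N^*$, and $\sigma_{x_0}\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the simply-connected case, where the form need not be closed. This extra generality is used in the proof of Corollary \ref{cor:SU}.

\begin{proposition}\label{prop:parallel}
Let $(M,g)$ be a compact simply-connected Ricci-flat K\"ahler manifold, and let $\beta$ be a basic semipositive $(1,1)$-form of constant rank. Then the kernel $E$ of $\beta$ is parallel.
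\end{proposition}

\begin{proof}
By Section 3, $E$ is tangent to a holomorphic Riemannian foliation. The canonical bundle of $M$ is flat, hence trivial. So Proposition \ref{prop:form} provides a nonzero holomorphic section $\sigma$ of $\det N^*$, which we view as a holomorphic $q$-form. By Bochner's theorem, holomorphic forms on a compact Ricci-flat K\"ahler manifold are parallel (see \cite{Beau} or \cite[Proposition 5.1]{Ni}). In particular $\sigma$ has no zeros, and $E=\{X\in T^{1,0}M:\iota_X\sigma=0\}$ is parallel.
\end{proof}

Now we prove part (i). Let $\beta$ be closed and semipositive of constant rank $q$. By the decomposition theorem \cite{Beau}, after passing to a finite cover we may assume that $M=S\times Y$ isometrically, where $S$ is a flat torus and $Y$ is simply-connected.

For a class $a$ of degree two, let $n(a)$ be the largest $j$ with $a^j\ne0$. If $a$ contains a smooth semipositive form $\gamma$, then $n(a)$ is the maximal rank of $\gamma$. This follows by integrating $\gamma^j$ against a power of a K\"ahler form.

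Since $H^1(Y,\mathbb R)=0$, we can write $[\beta]=a+b$ with $a\in H^2(S,\mathbb R)$ and $b\in H^2(Y,\mathbb R)$. By the K\"unneth formula, $q=n(a+b)=n(a)+n(b)$. The restrictions $\beta_S$ and $\beta_Y$ of $\beta$ to the slices represent $a$ and $b$, so their ranks are at most $n(a)$ and $n(b)$. On the other hand, the semipositivity of $\beta$ gives
$$\ker\beta_S\oplus\ker\beta_Y\subset\ker\beta$$
at every point. Counting dimensions, we see that this inclusion is an equality, and that $\beta_S$ and $\beta_Y$ have constant ranks $n(a)$ and $n(b)$.

The constant form in the class $a$ is the average of the translates of $\beta_S$. Its kernel is therefore contained in $\ker\beta_S$, and the two have the same dimension. So $\ker\beta_S$ is one fixed linear subspace.

By Proposition \ref{prop:parallel}, $\ker\beta_Y$ is parallel on each slice $\{z\}\times Y$. As $Y$ has no flat de Rham factor, it has only finitely many parallel subbundles. By continuity $\ker\beta_Y$ does not depend on $z$. Hence $\ker\beta$ is parallel, which proves (i).

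For part (ii), let $\lambda_1<\dots<\lambda_r$ be the distinct eigenvalues of $\alpha$. We use induction on $r$, the case $r=1$ being clear. The form $\alpha-\lambda_1\omega$ is closed and semipositive of constant rank. By (i) its kernel $E$ is parallel, and so is the K\"ahler form $\omega_E$ of $E$. The closed form $\alpha+(\lambda_2-\lambda_1)\omega_E$ has $r-1$ distinct constant eigenvalues, so it is parallel by induction. Therefore $\alpha$ is parallel, and Theorem \ref{thm:main} is proved.

\begin{proof}[Proof of Corollary \ref{cor:SU}]
The metric is Ricci-flat, and the fundamental group is finite by the decomposition theorem. So we may assume that $M$ is simply-connected. Since $\mathsf{SU}(m)$ acts irreducibly on $\mathbb C^m$, the bundle $T^{1,0}M$ has no proper nonzero parallel subbundle, and every parallel real $(1,1)$-form is a multiple of $\omega$. Part (i) follows from Theorem \ref{thm:main}(i).

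For (ii), let the space be spanned by $\omega$ and $\alpha$. At each $x\in M$ the ratio $(s\omega+t\alpha)^m/\omega^m$ is a homogeneous polynomial of degree $m$ in $(s,t)$. Its value does not depend on $x$ when $s\omega+t\alpha$ is a Ricci-flat K\"ahler form. If this happens on $m+1$ rays, then the polynomial itself does not depend on $x$. So $\alpha$ has constant eigenvalues. By Theorem \ref{thm:main}(ii) it is a multiple of $\omega$, a contradiction.

For (iii), write $\alpha=\omega(A\cdot,\cdot)$ and put $\alpha_2=\omega(A^2\cdot,\cdot)$. Let $\Lambda$ be the adjoint of the wedge product with $\omega$. In a unitary frame which diagonalizes $A$ one checks that
$$\Lambda(\alpha^k)=k(\Lambda\alpha)\,\alpha^{k-1}-k(k-1)\,\alpha^{k-2}\wedge\alpha_2.$$
The operator $\Lambda$ preserves harmonic forms. Hence $\Lambda\alpha$ is constant and $\Lambda(\alpha^k)$ is closed, so that
\begin{equation}\label{eq:power}
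\alpha^{k-2}\wedge d\alpha_2=0.
\end{equation}
At a point where $\alpha$ has rank $\rho$, the wedge product with $\alpha^j$ is injective on $d$-forms whenever $d+j\le\rho$. This is the Lefschetz lemma, applied to a complement of the kernel. Let $\rho$ now denote the maximal rank of $\alpha$. By assumption $\rho\ge k$.

Suppose first that $\rho>k$. Since $g$ and $\alpha$ are real analytic, the set where $\alpha$ has rank $\rho$ is dense. So (\ref{eq:power}) gives $d\alpha_2=0$. At any given point diagonalize $A$, with eigenvalues $\mu_1,\dots,\mu_m$, and put $C_{ij\bar l}=\nabla_i\alpha_{j\bar l}$. As $\alpha$ and $\alpha_2$ are closed, both $C_{ij\bar l}$ and $(\mu_j+\mu_l)C_{ij\bar l}$ are symmetric in $i,j$. Hence $C_{ij\bar l}=0$ unless $\mu_i=\mu_j$. For every $n\ge1$, with traces taken on $T^{1,0}M$, we get
$$\partial_i\tr A^n=n\sum_j\mu_j^{n-1}C_{ij\bar j}=n\mu_i^{n-1}\sum_jC_{ij\bar j}=n\mu_i^{n-1}\partial_i\tr A=0.$$
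So the eigenvalues are constant, and $\alpha$ is a multiple of $\omega$ by Theorem \ref{thm:main}(ii).

Suppose next that $\rho=k$. The harmonic function $\Lambda^k(\alpha^k)$ is constant. Up to a positive factor it is the $k$-th elementary symmetric function of the eigenvalues, which is nonzero exactly where the rank is $k$. Thus $\alpha$ has rank $k$ everywhere. Let $E$ be its kernel, which is also the kernel of $\alpha_2$.

For $V\in E_{\mathbb R}$, equation (\ref{eq:power}) gives $\alpha^{k-2}\wedge\iota_Vd\alpha_2=0$, hence $\iota_Vd\alpha_2=0$. So both $\alpha$ and $\alpha_2$ are parallel for the Bott connection on $Q=TM/E_{\mathbb R}$. Then so is the automorphism $A$ of $Q$, which is determined by $\alpha_2=\alpha(A\cdot,\cdot)$, and so is the form $\beta=\alpha(A^{-1}\cdot,\cdot)$. But $\beta$ is the K\"ahler form of $E^\perp$. It is therefore a basic semipositive $(1,1)$-form with kernel $E$. By Proposition \ref{prop:parallel}, $E$ is parallel. This is impossible, since $0<k<m$.
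\end{proof}

\begin{remark}
1. Constancy of the rank cannot be dropped from Theorem \ref{thm:main}(i). The pullback of the Fubini--Study form to an elliptic K3 surface is a counterexample.

2. We do not settle the case $k=m\ge3$ of Corollary \ref{cor:SU}(iii). There the hypothesis only says that the trace and the determinant of $\alpha$ are constant. Theorem \ref{thm:main} does apply if the top power of every form in the span of $\alpha$ and $\omega$ is harmonic.

3. If $\Ric\ge0$, Theorem \ref{thm:nef} shows that the eigenbundles of the smallest and the largest eigenvalue of a closed $(1,1)$-form with constant eigenvalues are holomorphic. We do not classify such forms in that case.
\end{remark}

\end{document}
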